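# Real elliptic surfaces beyond the submaximal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to equivariant deformation, the almost generic real trigonal curves and Jacobian elliptic surfaces over $\mathbb P^1$, with no restriction on the Smith defect $d$ or on the number of imaginary singular fibers. The classes are described by chord diagrams modulo a single move. For $d\le2$ the class is determined by the topology of the fibration, whereas for unbounded $d$ deciding equivalence is PSPACE-complete. Over a base of any genus and for any $d$, the same description covers almost all classes of curves of large degree and yields their asymptotic number.

## 1. Introduction

### 1.1. Motivation and historical remarks

A real variety is an $(M-d)$-variety if the total $\mathbb Z_2$-Betti number of its real part is $2d$ less than that of its complexification. Deformation classes are usually easiest to describe when $d$ is small. For elliptic surfaces and their branch curves, the trigonal curves, the problem was made combinatorial by Orevkov's real *dessins d'enfants* [Or]. With this tool, Degtyarev, Itenberg, and Kharlamov [DIK] treated $d=0$ and $d=1$ over a base of any genus. The non-hyperbolic curves in this range are *ribbon curves*, assembled from cubics uniquely if $d=0$ and uniquely up to explicit moves if $d=1$. An example in [DIK, §6.6] shows that this description fails for $d=2$.

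Later classifications for larger $d$ assume that all singular fibers are real. Degtyarev, Itenberg, and Zvonilov [DIZ] described such curves of type I by graphs called skeletons, and proved that over $\mathbb P^1$ they are determined by their real parts. Zvonilov [Z] extended skeletons, with a longer list of moves, to type II over $\mathbb P^1$. On the topological side, Degtyarev and Salepci [DS] proved that the deformation class of an $M$-curve over $\mathbb P^1$ is determined by the topology of its real structure.

### 1.2. Subject of the paper

We allow any $d$ and any number of imaginary singular fibers. As in [DIK], curves and surfaces are *almost generic*, that is, all singular fibers are of type $\mathrm I_1$, and they remain so during deformations (except in 4.3). The base $B$ has nonempty real part and is also deformed. We write $g$ for its genus and $6k>0$ for the number of singular fibers.

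A trigonal curve is *of disk type* if $B$ is an $M$-curve, there is a real singular fiber, and all but one of the components of $B_{\mathbb R}$ are hyperbolic (see 2.1). Over $\mathbb P^1$, this excludes only two deformation classes for each $k$.

### 1.3. Tools and results

The principal result, Theorem 4.1.1, identifies the deformation classes of curves of disk type with the chord diagrams of 3.1 modulo flips. It has the following consequences.

- Over $\mathbb P^1$, we classify the real elliptic surfaces with a real singular fiber, with or without a section (Theorem 4.2.1). We also classify the curves up to rigid isotopy (Theorem 4.3.1).
- The topological determination proved in [DS] for $d=0$ holds for $d\le2$ (Theorem 4.4.1).
- For all fixed $g$ and $d$, the number of deformation classes of $(M-d)$-curves is asymptotic to
$$\frac{3^{d+2}\,2^{k+g-2d-3}\,k^{2d+g}}{d!\,(d+2)!\,g!},$$
and almost all of them are ribbon curves (Theorem 4.5.1).
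- Deformation equivalence is PSPACE-complete (Theorem 4.6.1). Thus, unless $\mathrm P=\mathrm{PSPACE}$, the flips cannot be replaced by a complete system of invariants computable in polynomial time.

The idea of keeping only the dotted edges of a dessin comes from [DIZ], and our weight condition is a counterpart of the balance condition on the skeletons of [Z]. Flips resemble the local moves on non-crossing matchings studied in [BDT]. The two new ingredients are a reduction of the dotted graph to disjoint chords, and the observation that the rest of the dessin is governed by a convex set of polynomials.

### 1.4. Contents of the paper

Section 2 recalls dessins and introduces weights. Section 3 relates dessins to chord diagrams. The principal results are stated and proved in Section 4, which ends with the cases left open.

## 2. Real trigonal curves and dessins d'enfants

### 2.1. Curves and coverings

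An almost generic trigonal curve is given by $x^3+g_2x+g_3=0$, where $\Delta=4g_2^3+27g_3^2$ has $6k$ simple zeros. Its $j$-invariant is $j=4g_2^3/\Delta=1-27g_3^2/\Delta$. By a *covering* we mean an orientation preserving equivariant ramified covering $j\colon B\to\mathbb P^1$ with simple poles, whose ramification indices over $0$ and $1$ are divisible by $3$ and $2$, respectively.

Put $D=B/\mathrm{conj}$. The *dessin* of a generic curve is the image of $j^{-1}(\mathbb P^1_{\mathbb R})$ in $D$. Its essential vertices $\bullet,\circ,\times$ lie over $0,1,\infty$. The other real critical points of $j$ are its *monochrome* vertices, and the edges over $(1,\infty)$ are *dotted*.

An entirely dotted component of $\partial D$ is *hyperbolic*. The maximal dotted segments of the other components are *pillars*. Hyperbolic components and pillars are even or odd according to their number of $\circ$-vertices. Even pillars are *ovals* and odd ones are *zigzags*.

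We use the following facts from [DIK].

**(F1)** (§§5.1–5.3.) Deformation classes of curves correspond bijectively to coverings up to homotopy through coverings and equivariant homeomorphism. The critical values at monochrome vertices can be moved freely, subject to their order along the edges.

**(F2)** (§5.3.) A generic deformation changes the dessin by finitely many moves, each passing through a covering. The moves and their inverses are as follows.

- A *monochrome modification* reconnects two inner edges through a crossing.
- An inner edge touches $\partial D$ and creates a *bridge*, that is, two monochrome vertices joined by a real edge.
- In a $\circ$-*in* or $\bullet$-*in*, two real vertices of that kind, separated by a single monochrome vertex, merge and leave $\partial D$. These two moves are always possible.

**(F3)** (§5.5.) Without changing the numbers of real essential vertices, one can remove all bridges except those in components of $\partial D$ that have exactly two vertices, both monochrome. A hyperbolic component of this kind can be contracted to a marked point on an inner dotted edge, and any such point can be inflated to a component. Sliding marked points along dotted edges and through inner $\circ$-vertices preserves the deformation class.

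**(F4)** (§5.4.) Let $\ell$ be the number of non-hyperbolic components, and let $\delta=g+1-b_0(\partial D)\ge0$. Let $\lambda$ be the total number of zigzags, inner $\times$-vertices, and odd hyperbolic components. For an $(M-d)$-curve,
$$2\ell+\lambda+3\delta=d+4.$$

### 2.2. The dotted graph

Let $K\subset D$ be the image of $j^{-1}[1,\infty]$. The components of $D\setminus K$ are *regions*, and those of $\partial D\setminus K$ are *mirrors*. A mirror has weight $+1$, $-1$, or $0$ according as two, one, or none of its ends are $\times$-vertices. The *weight* $\tau(R)$ of a region is the sum of the weights of its mirrors plus the number of its inner $\times$-vertices.

**2.2.1. Lemma.** *For any covering, each weight $\tau(R)$ is a nonnegative multiple of $3$.*

*Proof.* Let $F\subset B$ be the pull-back of $R$, let $N$ be the degree of $j\colon F\to\mathbb P^1\setminus[1,\infty]$, and let $s$ be the number of mirrors of weight $-1$. Counting poles gives $2\tau=N-3s$.

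The function $j$ has $N/3$ triple zeros in $F$, counted with multiplicity. Along a mirror, $j$ tends to $-\infty$ at a $\times$-end and to $1$ at any other end. So a mirror contains an odd number of these zeros exactly when its weight is $-1$. Imaginary zeros come in pairs. Hence $N/3-s$ is even and nonnegative. ∎

For a dessin, the inner part of $K$ consists of disjoint curves, which we call *strands*. They end at inner $\times$-vertices or at points of $\partial D$, called *feet*. The feet outside the pillars and hyperbolic components are $\circ$-vertices.

Let $u$ be a local analytic branch of $\sqrt{j-1}$. It is real on $K$ and strictly monotone along strands. Hence $j=1+u^2$ has no local maximum inside a strand, and no strand is closed. On a pillar or hyperbolic component, the feet are the local extrema of $u$ along $\partial D$. The function $u$ increases along the strand leaving a maximum and decreases along the strand leaving a minimum. Ovals and odd hyperbolic components therefore have an odd number of feet, while zigzags and even hyperbolic components have an even number.

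A dessin is *normal* if:

- each oval has one foot and no $\circ$-vertex;
- each zigzag has one $\circ$-vertex and no foot;
- each odd hyperbolic component has one foot and one $\circ$-vertex;
- each even hyperbolic component has two feet and no $\circ$-vertex;
- each component of the rest of $\partial D$ has at most one foot.

**2.2.2. Lemma.** *Every deformation class contains a normal dessin.*

*Proof.* Minimize the number of real essential vertices, and remove bridges by (F3). If two consecutive real essential vertices were both $\circ$ or both $\bullet$, exactly one monochrome vertex would separate them, and (F2) would contradict minimality. Between two consecutive real $\circ$-vertices not separated by a $\times$-vertex, the number of $\bullet$-vertices is even. So there is no such pair at all. The numbers of feet now follow from their parities and the absence of bridges. ∎

## 3. Chord diagrams

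### 3.1. Diagrams and flips

Consider a disk with the following finite data:

- boundary points, called *letters*, of three kinds: *ovals* $O$, *zigzags* $Z$, and *jumps* $J$;
- inner points of two kinds, *crosses* and *caps*;
- disjoint embedded arcs, the *chords*, whose ends are precisely the ovals, jumps, crosses, and caps;
- points in the interior of the chords, called *beads*.

Jumps and caps are called *sources*. A *gap* is a boundary arc between consecutive letters. Its weight is $-1$ if it ends at a jump, and $+1$ otherwise. A cross has weight $+1$. A *region* is a component of the complement of the chords, and its weight is the total weight of its gaps and crosses.

**3.1.1. Definition.** These data form a *diagram* if:

- **(D1)** there is at least one oval or zigzag, and no two consecutive letters are jumps;
- **(D2)** no chord joins two sources;
- **(D3)** the weight of each region is a nonnegative multiple of $3$.

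Let $\gamma$ be an arc in a region that joins interior points, other than beads, of two distinct chords. *Surgery* along $\gamma$ replaces short pieces of the two chords by two parallel copies of $\gamma$. The old and new systems are the two resolutions of the *degenerate picture*, in which $\gamma$ is contracted to a crossing. The surgery is a *flip* if both resolutions are diagrams and the degenerate picture satisfies (D3).

Two diagrams are *equivalent* if they are connected by flips and isomorphisms. An isomorphism is a homeomorphism of disks preserving the data; it may reverse orientation.

We never need surgery of a chord with itself. If such a surgery creates no closed curve, then $\gamma$ meets the chord from opposite sides. The chord then has an inner end, and the result is isomorphic to the original relative to the boundary.

For example, the cubics $\mathrm{II}_3,\mathrm{II}_2,\mathrm{II}_1,\mathrm I_2,\mathrm I_1,\mathrm I_0$ of [DIK] will correspond to the boundary words $ZZZ$, $ZZJ$, $Z$, $OZJZ$, $OZ$, $OJ$, with $0,1,2,0,1,2$ crosses.

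### 3.2. The diagram of a curve

Consider a generic curve of disk type. Then $D$ is a disk with $g$ holes, bounded by the hyperbolic components. The outer circle is divided into *intervals*, namely the pillars and the complementary segments. Select the following feet:

- on each interval with an odd number of feet, one foot having an even number of feet on either side;
- on each even hole, the two feet where $u$ attains its maximum and minimum;
- on each odd hole, the foot where $j$ attains its maximum.

The remaining feet split into pairs of neighbors. Join each pair by the boundary segment between them, pushed into $D$. Then contract each pillar and each hole to a point.

Pillars become the letters $O$ and $Z$, and the selected feet on complementary segments become jumps. Inner $\times$-vertices become crosses, odd holes become caps, and even holes become beads. A normal dessin involves no choices.

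**3.2.1. Lemma.** *The result is a diagram.*

*Proof.* Condition (D1) is clear.

Two paired feet on a pillar or hole are a local minimum $a$ and a local maximum $b$ of $u$, with $u(a)<u(b)$. This inequality is all that is needed to extend $u$ monotonically across the new arc. The same applies at a bead. At two paired feet of a complementary segment, $j$ takes its minimal value $1$. Thus $j$ has no local maximum inside the resulting curves, and it increases away from each source. Hence there are no closed curves, and (D2) holds.

Each new region is a union of regions of $K$. Its weight is the sum of their weights, plus $3$ for each of its complementary segments with a positive even number of feet. Indeed, on such a segment two mirrors of weight $-1$ are replaced by one gap of weight $+1$. Now (D3) follows from Lemma 2.2.1. ∎

**3.2.2. Proposition.** *The equivalence class of the diagram is a deformation invariant.*

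*Proof.* We express every change as a sequence of surgeries between diagrams. In each degenerate picture, the regions will be unions of regions of the dotted graph of a covering. So (D3) holds as in Lemma 3.2.1, and each surgery is a flip or an isomorphism.

*Changing a selection.* Moving the selected foot of an interval by two positions is one surgery, involving three consecutive feet.

*A dotted monochrome modification* is one surgery. Here we use the covering at the moment of the move.

*Creating a dotted bridge, or undoing a $\circ$-in on a complementary segment,* produces two new neighboring feet $a,b$. The old graph is recovered from the new one by joining $a$ to $b$. If $a,b$ appear between two paired feet $p,q$, the pairs $pq,ab$ are replaced by $pa,bq$, which is one surgery. Otherwise the diagram does not change. The remaining moves of (F2) change $K$ by an isotopy.

*A tie on a hole.* Suppose that the selected extremum passes from $b_0$ to $b_r$. Choose the branch of $u$ so that both are maxima of equal height, with consecutive feet $b_0,a_1,b_1,\dots,a_r,b_r$ and no other selected foot among them. Initially the pairs are $a_ib_i$. For $i=r-1,\dots,1$, replace
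$$a_ib_i,\ a_{i+1}b_r\quad\text{by}\quad b_ia_{i+1},\ a_ib_r.$$
A last surgery joins $b_0$ to $a_1$ and selects $b_r$. Since $u(a_i)<u(b_r)$ for all $i$, the proof of Lemma 3.2.1 applies to each intermediate system. ∎

### 3.3. Filling a region

Take a diagram without beads, or the degenerate picture of a flip of such diagrams. Expand the ovals and zigzags to segments and the caps to holes. This gives a graph $K\subset D$. Let $B$ be the double of $D$.

Define $\varphi\colon K\to[1,\infty]$ to be monotone between the following values:

- $\infty$ at the crosses and the ends of the pillars;
- $4$ at the feet of the ovals, and $2$ at the feet of the holes;
- $1$ at the jumps, and at one point of each zigzag, each hole, and each chord without a source.

At a crossing we modify this rule. By (D2), no two neighboring arms both end at sources. So we can choose two opposite arms without sources. Put $\varphi=3$ at the crossing, and let $\varphi$ increase along these arms. Along each of the other two, let it decrease to the source if there is one. Otherwise let it decrease to $1$ and then increase.

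Let $U$ be the closed disk obtained by cutting $\mathbb P^1$ along $[1,\infty]$. Identify it equivariantly with the unit disk so that $0,1,\infty$ become $0,1,-1$.

For a region $R$, let $F$ be its pull-back to $B$, completed to a compact surface. It is a sphere with holes. The invariant boundary circles lie between consecutive mirrors. The others form conjugate pairs, surrounding the components of $K$ that miss the outer circle.

Along $\partial F$, the local extrema of $\varphi$ are exactly the points with values $1$ and $\infty$. Hence $\varphi$ lifts to an orientation preserving unramified covering $\partial F\to\partial U$. A *filling* is an extension of this map to an equivariant ramified covering $F\to U$ whose zeros have multiplicities divisible by $3$.

**3.3.1. Lemma.** *A filling exists. It is unique up to homotopy through fillings and equivariant homeomorphisms of $F$ that preserve each boundary circle and fix the invariant ones pointwise.*

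*Proof.* Cap each boundary circle of degree $n$ by a disk with a single pole of order $n$. By the Riemann existence theorem, a filling becomes a real rational function
$$f=P^3/Q.$$
Its poles are labeled and have prescribed orders, of total $N$. The real poles come in a prescribed cyclic order. Place one of them at infinity and take $Q$ monic, so that $\deg P=N/3$.

Along a mirror, $f$ must tend to $-\infty$ at an end adjacent to a pillar, and to $+\infty$ at a jump. The two conditions at a real pole agree, since its order is odd exactly when the two adjacent ends are of different kinds. Thus the conditions prescribe the sign of $P$ at each real pole. At infinity, this means the sign of the leading coefficient.

Conversely, take any such $f$, with $P$ nonzero at the imaginary poles. Multiply it by a positive constant so that all its finite critical values lie in the open unit disk. Then $\{|f|\le1\}$ is a filling. Applied to a path of functions, this gives a locally trivial family of surfaces, and hence a homotopy of fillings up to a homeomorphism as in the statement. It remains to show that the space of these functions is nonempty and connected.

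Let $s$ be the number of gaps of weight $-1$ in $R$. Then $N/3=s+2\tau(R)/3$. By (D3), for any position of the poles we can choose $P$ with one simple zero in each of these gaps and $\tau(R)/3$ pairs of imaginary zeros. Either $P$ or $-P$ has all the required signs.

For fixed poles, the sign conditions therefore define a nonempty open convex set of polynomials. The space of positions of the poles is connected. The vanishing of $P$ at an imaginary pole has real codimension at least two. The lemma follows. ∎

**3.3.2. Proposition.** *Each diagram comes from a normal dessin. Normal dessins with equivalent diagrams define deformation equivalent curves.*

*Proof.* By (F3), we may treat beads as marked points and inflate them at the end.

Fillings of all the regions glue to a covering with dotted graph $K$. A small perturbation makes it generic without changing $K$ up to isotopy. This proves existence.

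Now take two normal dessins with isomorphic diagrams. Along a chord, $j$ increases away from a source, decreases away from an oval or a cross, and has no interior local maximum. So, after moving the critical values at the feet by (F1) and applying a homeomorphism, we may assume that both coverings equal $\varphi$ on $K$.

Apply Lemma 3.3.1 to each region. On a non-invariant boundary circle, the resulting homeomorphism is a deck transformation. It can be nontrivial only around a chord joining two crosses, and then it reverses that chord. Hence the homeomorphisms glue, and the curves are equivalent by (F1).

Finally, fill the degenerate picture of a flip. The resulting covering has a simple imaginary critical point with value $3$. Move this value into the upper or lower half-plane, and move the conjugate one symmetrically. This produces the two resolutions within one deformation class. ∎

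## 4. Applications: arbitrary $(M-d)$-cases

### 4.1. Classification of trigonal curves

**4.1.1. Theorem.** *The deformation classes of almost generic real trigonal curves of disk type are in canonical bijection with the equivalence classes of diagrams. Under this bijection,*
$$\begin{aligned}
3k&=\#\text{ovals}+\#\text{zigzags}+\#\text{crosses},\\
g&=\#\text{caps}+\#\text{beads},\\
d+2&=\#\text{zigzags}+\#\text{crosses}+\#\text{caps}.
\end{aligned}$$
*Over $\mathbb P^1$ there are exactly two further classes for each $k$, namely the curves with $\Delta<0$ and those with $\Delta>0$ on $\mathbb P^1_{\mathbb R}$.*

*Proof.* The map is well defined by Proposition 3.2.2, and bijective by Lemma 2.2.2 and Proposition 3.3.2. The formulas follow from counting poles and holes and from (F4).

Over $\mathbb P^1$, regard $g_2,g_3$ as real forms in $z_0,z_1$. If $\Delta<0$, scale $g_3$ to zero; the remaining condition $g_2<0$ is convex. If $\Delta>0$, add a growing positive multiple of $(z_0^2+z_1^2)^k$ to $g_2$ until the convex set $\{g_2>0\}$ is reached. So both sets of pairs $(g_2,g_3)$ are connected. The pairs for which $\Delta$ has a multiple imaginary zero have codimension at least two. ∎

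The proofs give slightly more. A deformation and the corresponding sequence of flips and isomorphisms induce the same identification of the outer circles with their pillars, up to isotopy.

### 4.2. Classification of elliptic surfaces

In 4.2–4.4 the base is $\mathbb P^1$, so there are no caps or beads.

A real Jacobian surface is given by $y^2=x^3+g_2x+g_3$ with $k$ even. The two surfaces over a given curve differ by the sign of $g_3$, and both have the same $d$ as the curve [DIK, §3.3].

A *signed diagram* is a diagram with $k$ even and with a sign on each gap, such that the sign changes at zigzags and jumps but not at ovals. For a surface, we take the sign of $g_3$ at the real singular fibers adjacent to the gap.

For a Jacobian surface $X$, let $\mathrm{Sha}(X)$ be the discrete part of its real Tate–Shafarevich group. We use the following results of [DIK, §§4.1–4.4].

- This group enumerates the deformation classes of real fibrations without multiple fibers whose Jacobian is identified with $X$.
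- It is locally constant under deformations of $X$, and these deformations lift to the fibrations.
- It depends functorially only on the sheaf $R^1p_*\mathbb Z$ over $\mathbb P^1_{\mathbb R}$ with its real structure, where $p$ is the projection.
- It is a $\mathbb Z_2$-vector space of dimension twice the number of components of $X_{\mathbb R}$ that miss the section.

**4.2.1. Theorem.** *Consider almost generic real elliptic surfaces over $\mathbb P^1$ with a real singular fiber.*

1. *The deformation classes of Jacobian surfaces correspond bijectively to the equivalence classes of signed diagrams.*
2. *The group $\mathrm{Sha}$ depends only on the signed diagram, and isomorphisms and flips identify these groups canonically. The deformation classes of all surfaces correspond bijectively to the equivalence classes of pairs consisting of a signed diagram and an element of its group.*

*Proof.* The sign of $g_3$ at a real singular fiber is constant in a deformation. So (1) follows from Theorem 4.1.1 and the remark after it.

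A deformation induces an isomorphism of the sheaves $R^1p_*\mathbb Z$ over the real circles, respecting real structures and intersection forms. Only $\pm1\in SL(2,\mathbb Z)$ commute with a reflection. Hence this isomorphism is determined up to sign by the identification of the circles. The sign acts trivially on $\mathrm{Sha}$, and (2) follows from the quoted results. ∎

The proof of Theorem 4.1.1 also shows that, for each even $k$, the Jacobian surfaces without real singular fibers form two classes.

### 4.3. Straightening zigzags

*Rigid isotopy* is the equivalence generated by isomorphisms and paths of nonsingular real trigonal curves, with vertical flexes allowed.

**4.3.1. Theorem.** *Two curves of disk type over $\mathbb P^1$ are rigidly isotopic if and only if their diagrams are connected by equivalences and by the following moves and their inverses, allowed whenever both sides are diagrams:*

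- (a) *a zigzag not adjacent to a jump becomes a jump, joined by a short chord to a new cross;*
- (b) *a zigzag and an adjacent jump are erased, and the end of the chord at that jump is retracted to a new cross.*

*Proof.* A generic rigid isotopy meets finitely many curves at which $g_2$ and $g_3$ have one common simple real zero. There $j$ has degree $6k-2$ and a simple zero. The dotted graph of a nearby curve is the dotted graph $K_0$ of this function together with one short segment joining the two new poles. On one side of the wall this segment is a zigzag. On the other, it gives a strand from a new foot to a new cross.

Suppose that there are other pillars. If both intervals next to the zigzag have an even number of feet, select the new foot; this gives (a). Otherwise, on a neighboring interval with an odd number of feet, select the foot nearest to the zigzag, and pair it with the new foot after crossing the wall; this gives (b).

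If there are no other pillars, the word is $Z$ for $k$ odd and $ZJ$ for $k$ even, and the diagram is unique. So passing through the class $\Delta>0$ gives no new identifications.

Conversely, given a move, erase its zigzag to obtain $K_0$. Fill the affected region as in Lemma 3.3.1, now with $f=LP^3/Q$, where $L$ is linear and vanishes on the merged mirror. With $N,s,\tau$ referring to the original region, $LP$ has degree $N/3=s+2\tau/3$. It needs $s$ real zeros in case (b) and $s+2$ in case (a). The latter are available because (a) lowers the weight by $3$, so that $\tau\ge3$.

The glued function has the form $j=LA^3/(LA^3+W^2)$, with real forms $L,A,W$. It is the $j$-invariant of the nonsingular curve with $4g_2^3=(LA)^3$ and $27g_3^2=(LW)^2$. This curve lies on a wall realizing the move. ∎

### 4.4. $(M-1)$- and $(M-2)$-curves and surfaces

Two curves, or two surfaces, are *topologically equivalent* if they are related by an equivariant fiberwise homeomorphism preserving the orientations of the base and the fibers. For curves, this is a homeomorphism of the ruled surfaces that preserves the exceptional section.

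**4.4.1. Theorem.** *Let $d\le2$. Two almost generic trigonal $(M-d)$-curves, or two Jacobian $(M-d)$-surfaces, over $\mathbb P^1$ are deformation equivalent if and only if they are topologically equivalent.*

Define *formal* diagrams and flips by dropping (D2) and allowing negative multiples of $3$ in (D3). The next lemma combines the Farey tessellation, as used in [DS], with a standard transversality argument.

**4.4.2. Lemma.** *Let two curves of disk type over $\mathbb P^1$ have normal dessins with fewer than six crosses. If they are topologically equivalent, their diagrams are connected by formal flips and isomorphisms, compatibly with the given identification of the boundaries.*

*Proof.* Identify the two disks $D$. The period maps $\omega_0,\omega_1$ send the universal cover of $D\setminus\{\times\text{-vertices}\}$ to the hyperbolic plane. They are equivariant for the same representation into $PSL(2,\mathbb Z)$. The dotted graphs are the pull-backs of the edges of the Farey tessellation.

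Over an interval of $\partial D$, the real structure acts as a reflection, and both maps take values in its axis. For a pillar, the axis is a Farey edge. Otherwise it is a translate of $\{\operatorname{Re}z=1/2\}$, which crosses exactly one Farey edge. At a real $\times$-vertex, both maps tend to the common cusp of the two adjacent axes. An interval contains a $\circ$-vertex exactly when its two cusps differ. So the two diagrams have the same word, and corresponding gaps map to the same Farey triangle.

Remove small neighborhoods of the pillars and crosses from $D$ to obtain $D'$. Around a cross, both maps meet in order the Farey edges at the fixed point of the local monodromy. Thus, after an isotopy of $D$, the two maps send each point over $\partial D'$ to the same open triangle or the same edge.

Interpolate linearly in the hyperboloid model. This homotopy is equivariant, and on $\partial D'$ the pull-back of the Farey edges stays fixed and transversal. After a perturbation in the interior, the pull-back changes only by surgeries and by births and deaths of circles.

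The monodromy along a circle in the pull-back preserves a cooriented Farey edge, so it is trivial. Its class in the abelianization $\mathbb Z_6$ counts the enclosed crosses, so there are none. We may therefore erase all circles. A surgery involving a circle changes the chords only by an isotopy.

It remains to check the weights. Number the sides of a Farey triangle cyclically. Passing a cross, or a gap of weight $+1$, leads from a side to the next one around a cusp. Passing a gap of weight $-1$ shifts the number by $-1$, since a jump lies on the side opposite to the cusp. Hence the weight of a region is, up to sign and modulo $3$, the total monodromy of this numbering around its boundary. This total is zero. The same holds at the moment of a surgery. ∎

Call zigzags and crosses *marks*; there are $d+2$ of them. A chord is *long* if both its ends are letters, and it is a *pin* if it joins a letter to a cross.

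A *side* of a region is a zigzag or a bank of a chord. Give it weight $1-2\iota$, where $\iota$ is the number of jumps among its ends. The weight of a region is then the sum of the weights of its sides. Each long chord has marks on both sides, since otherwise some region would have a single gap and weight $\pm1$.

*Proof of Theorem 4.4.1.* Deformation equivalence implies topological equivalence. The two classes without real singular fibers are topologically distinct. The signs in a signed diagram are topological, since $g_3<0$ at a real singular fiber means that its node is an isolated real point. By Lemma 4.4.2, it remains to replace formal flips by flips when there are at most four marks.

*Step 1. The degenerate picture of a formal flip of a diagram satisfies (D3).*

Otherwise $\gamma$ cuts a region into parts $R'$ and $R''$ with $\tau(R')\le-3$ and $\tau(R'')\ge3$. Since $\gamma$ separates the region, each flipped chord is long or a pin. Each accounts for a mark, lying behind it or at its end. Let $\mu',\mu''$ count the other marks that lie in $R',R''$ or behind their other chords. Then $\mu'+\mu''\le2$.

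Let $\varepsilon\le2$ be the number of jumps ending the two half-sides of $R'$ adjacent to $\gamma$. Counting negative gaps gives $\tau(R')\ge-\varepsilon-\mu'$. Hence $\varepsilon\ge1$, and at most one flipped chord is a pin at an oval. It follows that $\tau(R'')\le2+2\mu''$, so $\mu''\ge1$.

This forces $\mu'=1$ and $\varepsilon=2$. Then $\tau(R')=-3+w$, where $w\in\{\pm1,\pm2\}$ is the contribution of a single zigzag, long chord, or pin. This is not divisible by $3$, a contradiction.

*Step 2. Bypassing a chord that joins two jumps.*

By Step 1, a formal flip of a diagram is a flip unless it creates a chord $e$ joining two jumps $J_1,J_2$. Let $S$ be the resulting formal diagram. It has only one such chord, and all its weights are nonnegative.

The banks of $e$ have weight $-3$, and a mark accounts for at most $2$ in the weight of an adjacent region. So there are exactly two marks on each side of $e$. Each region adjacent to $e$ has, besides $e$, a pin at an oval and one further side of weight $+1$. Denote these ovals by $O,O'$ and these sides by $P,P'$.

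Every other region of $S$ has gaps and crosses of weights $(1,-1)$ or $(1,1,1)$, so it admits no formal flip. In a region adjacent to $e$ the weights are $(-1,1,1,-1)$. There is exactly one formal flip in it, namely that of $e$ with the pin. Both of these formal flips lead to diagrams, and it suffices to show that the two diagrams are equivalent.

Up to reflection, the cyclic order is $J_2\,O\,P\,J_1\,O'P'$ or $J_2\,O\,P\,J_1\,P'O'$. In both cases, the first diagram has a chord $OJ_1$ and pins at $J_2$ and $O'$.

In the first case, the second diagram has a chord $O'J_2$ and pins at $J_1$ and $O$. In each diagram, flip the two pins along an arc cutting off $P'$ or $P$, respectively. Both results have the chords $OJ_1$ and $O'J_2$, with a chord joining the two crosses between them.

In the second case, the second diagram has a chord $O'J_1$ and pins at $J_2$ and $O$. It is obtained from the first by flipping $OJ_1$ with the pin at $O'$, along an arc cutting off $P'$.

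In all these surgeries both parts have weight $0$, so they are flips. ∎

### 4.5. The number of deformation classes

In this subsection the base is arbitrary, and curves are not assumed to be of disk type.

**4.5.1. Theorem.** *Fix $g,d\ge0$. As $k\to\infty$, the number of deformation classes of almost generic trigonal $(M-d)$-curves over a base of genus $g$ is*
$$\frac{3^{d+2}\,2^{k+g-2d-3}\,k^{2d+g}}{d!\,(d+2)!\,g!}\,\bigl(1+O(1/k)\bigr).$$
*All but a fraction $O(1/k)$ of them are ribbon curves of disk type, with a unique diagram up to isomorphism.*

*Proof.* Take a normal dessin, and contract the hyperbolic components to beads and caps. The resulting surface $\bar D$ has Euler characteristic $2-\ell-\delta$. Count caps among the marks, so that there are $\lambda$ marks. By (F4) there are $3k-O(1)$ ovals. So for large $k$ we have $\ell\ge1$ and $\lambda\le d+2$, and long chords exist.

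Cut $\bar D$ along the long chords. For a piece with Euler characteristic $\chi$, with $v$ banks of long chords and $\mu$ marks, put $e=v+\mu-2\chi$. Then
$$\sum e=\lambda-2\chi(\bar D)=d-\delta.$$
Lemma 2.2.1 excludes a disk with $(v,\mu)=(1,0)$, so $e\ge0$. The pieces with $e=0$ are the disks with $(v,\mu)=(2,0)$, called *plain*, and those with $(v,\mu)=(1,1)$, called *ends*. Every other piece has $v\le3e$, with equality only for a *triangle*, that is, a disk with $(v,\mu)=(3,0)$.

Plain pieces join the long chords into *bands*. If some piece is not plain, the number $b$ of bands satisfies
$$2b\le3(d-\delta)+\lambda\le4d+2.$$
Equality forces $\ell=1$ and $\delta=0$, with every non-plain piece an end or a triangle. The number of beads is $h=g+1-\ell-\delta-\#\text{caps}\le g$.

The two mirrors of a plain piece have weights $+1$ and $-1$. So along a band, chords with and without a jump alternate, and there are $k+O(1)$ of each. The covering over a plain piece is unique by Lemma 3.3.1. The other pieces have bounded topology and degree, so they carry boundedly many dessins.

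Choosing the lengths of the bands, the end at which each jump lies, and the positions of the beads gives $O(2^kk^{b-1+h})$ classes. If all pieces are plain, then $\bar D$ is an annulus or a Möbius band, $b=1$, and $h<g$. Thus all but $O(2^kk^{2d+g-1})$ classes have $b=2d+1$ and $h=g$, and are of disk type.

In these remaining diagrams, (D3) leaves the following regions besides the plain ones:

- triangles with three sides of weight $+1$;
- ends with a zigzag and a side of weight $-1$;
- ends with a pin at an oval and a side of weight $+1$.

The gaps and crosses of every region have weights $(1,-1)$ or $(1,1,1)$. Hence there are no flips, and by Theorem 4.1.1 we only have to count these diagrams up to isomorphism.

The chords joining two ovals cut such a diagram into $k$ blocks, which are the cubics $\mathrm{II}_3$, $\mathrm I_2$, $\mathrm I_1$ of a ribbon curve. The $d$ triangles form a trivalent plane tree with $d+2$ leaves. After choosing an orientation and a root leaf, the choices are as follows, the approximations holding up to a factor $1+O(1/k)$.

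- There are $(2d)!/(d!\,(d+1)!)$ trees.
- There are about $k^{2d}/(2d)!$ ways to distribute the other blocks among the $2d+1$ bands.
- There are $3$ choices for each of the $d+2$ terminal blocks.
- There are $2$ choices for each of the remaining $k-2d-2$ blocks.
- There are about $(2k)^g/g!$ ways to place the beads.

A nontrivial symmetry fixes at most one chord with a jump, so symmetric diagrams form an exponentially small fraction. Dividing the product by $2(d+2)$ gives the formula. ∎

The same decomposition shows that, over $\mathbb P^1$ and for fixed $d$, only polynomially many diagrams have a given word. Equivalence can then be decided in polynomial time.

### 4.6. Complexity

**4.6.1. Theorem.** *Deformation equivalence of real trigonal curves over $\mathbb P^1$, given by their diagrams, is PSPACE-complete. This remains true for pairs with the same word and with all singular fibers real. The same holds for Jacobian surfaces and signed diagrams.*

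*Proof.* Flips preserve the size of a diagram, so the problem is in PSPACE by Savitch's theorem.

For hardness we use a theorem of Wrochna [W]. There is a finite digraph $H$ for which the following problem is PSPACE-complete: given two walks in $H$ with $n$ vertices, can one be changed into the other, one vertex at a time, through walks?

*From walks to paths.* Form an acyclic digraph $\Lambda$ with an initial vertex, $n$ layers copying the vertices of $H$, and a final vertex. Join consecutive layers as in $H$. Join the initial vertex to the whole first layer, and the whole last layer to the final vertex. Add a shortcut $u\to w$ for each two-step path $u\to v\to w$ formed by these edges.

Call two paths from the initial to the final vertex *comparable* if the vertex set of one contains that of the other. A path never skips two consecutive layers, so the skipped layers can be filled independently. Hence two walks are connected by single changes if and only if their paths are connected by a chain of comparable paths. In such a chain, vertices can be inserted or deleted one at a time.

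Number the vertices of $\Lambda$ by $1,\dots,m$, layer by layer. Call $(p,q)$ *allowed* if it is an edge of $\Lambda$, the pair $(m,1)$, or a pair $(p,p)$ with $1<p<m$. A permutation $\sigma$ is *good* if all pairs $(p,\sigma(p))$ are allowed. A good permutation has exactly one nontrivial cycle, which is a path from $1$ to $m$. Let $(p_h,q_h)$, $h=1,\dots,r$, be a sequence consisting of $m+1$ *stages*, each of which lists all the forbidden pairs.

*The word.* Concatenate, for $p=1,\dots,m$, the words
$$x_{p,1}\cdots x_{p,r}\;y_{p,r}\cdots y_{p,1}.$$
Declare $y_{p_h,h}$ and $x_{q_h,h}$ to be jumps, and all the other letters to be ovals. Between each two consecutive letters insert $3$, $4$, or $5$ zigzags, so that the total weight of the intervening gaps is, modulo $3$,

- $+1$ between two letters $x$;
- $-1$ between two letters $y$;
- $0$ otherwise.

All these totals are nonnegative. Add $3$ more zigzags in one place, and $6$ or $9$ more in the next. This destroys all symmetries of the word and lets us make $k$ even.

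*Its diagrams.* Read the word as a walk in the trivalent plane tree. Each letter $x$ or $y$ traverses an edge, and the intervening weight gives the rotation from that edge to the next one. Then $x_{p,h}$ and $y_{p,h}$ traverse the $h$-th edge of a fixed path, in opposite directions.

A non-crossing matching of these letters satisfies (D3) if and only if it matches opposite traversals of the same edge. This follows by induction on removing an outermost chord, whose region has weight divisible by $3$ exactly when the walk backtracks.

So a diagram with this word and no crosses joins $y_{p,h}$ to $x_{\sigma_h(p),h}$ for some permutations $\sigma_h$. The chords are disjoint if and only if the cycles of each $\sigma_h$ are the increasingly ordered blocks of a non-crossing partition $\pi_h$, and $\pi_{h+1}$ refines $\pi_h$. Condition (D2) says that $\sigma_h(p_h)\ne q_h$. In particular, each path in $\Lambda$ gives a *constant* diagram, in which every $\sigma_h$ is the corresponding good permutation.

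*The equivalence.* In any of these diagrams, the partition changes at most $m-1$ times. So it is constant on at least two stages. Its values on such stages are good and give pairwise comparable paths. A flip changes only one $\sigma_h$, so it leaves one constant stage untouched. Hence equivalent constant diagrams come from paths connected by a chain of comparable paths.

Conversely, suppose that one path is obtained from another by deleting a vertex $v$ between $u$ and $w$. For $h=r,r-1,\dots,1$, replace the chords
$$y_{u,h}x_{v,h},\ y_{v,h}x_{w,h}\quad\text{by}\quad y_{u,h}x_{w,h},\ y_{v,h}x_{v,h}.$$
Each step is a surgery between diagrams. Every region of its degenerate picture is a region of one of the two resolutions, so the step is a flip.

The construction takes polynomial time, and Theorem 4.1.1 completes the reduction. For surfaces, give both diagrams the same signs and use Theorem 4.2.1. ∎

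### 4.7. Further generalizations and open questions

In positive genus we do not classify the curves that are not of disk type, although Theorem 4.5.1 shows that they form a vanishing fraction of the classes. For such curves the surface $F$ in Lemma 3.3.1 may have positive genus, and one should expect additional invariants; compare [Z]. We also have not described the surfaces over a base of positive genus, which requires following the homological invariant through flips.

Over $\mathbb P^1$, we do not know the largest $d$ for which Theorem 4.4.1 holds.
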